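# Vortex dipole tomography of mutual friction in an inhomogeneous superfluid

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how much a quantum vortex dipole can reveal about an inhomogeneous normal component. Within the point-vortex model with position-dependent friction, we prove that two observables suffice: the final size of the dipole and its deflection angle. Recorded for all launch directions and impact parameters at a single initial size, they determine both the longitudinal and the transverse friction coefficient at every point, with Lipschitz stability. For weak friction any dipole size works. For smooth friction of arbitrary strength, any sufficiently large size works, and we give a reconstruction procedure in the wide-dipole limit. Some restriction on strength or size is necessary, since a dissipative ring can hide its interior from small dipoles. In both regimes, no static distribution of purely longitudinal friction can imitate a transverse force.

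## 1. Introduction

A quantized vortex that moves relative to the normal component of a superfluid feels two friction forces. One opposes the motion, and the other acts at right angles to it. Their coefficients, $D$ and $D'$, carry information about the quasiparticles in and around the core [1]. Vortices in Fermi gases can now be launched on demand [2], and both coefficients have been measured in a uniform unitary gas [3].

Spin imbalance makes the problem richer, because unpaired atoms gather in ferrons and along nodal lines even at zero temperature. Barresi, Magierski and Wlazłowski [4] simulated vortex dipoles in such a gas with time-dependent density functional theory. The dipoles shrank and were deflected, and a point-vortex model with position-dependent $D$ and $D'$ reproduced the deflected trajectories. The authors concluded that a dipole detects whether a normal component is present and whether it is uniform. They did not recover its distribution, and they left open whether a suitably arranged, possibly moving, normal component with purely longitudinal friction could explain the same motion.

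The closest result on the inverse problem is due to Lai, Shankar, Spirn and Uhlmann [5]. They proved that exit positions, directions and times of dipoles determine a conservative background potential whose gradient is small in $C^7$. Friction differs in that there are two unknown fields, there is no Hamiltonian, and the probe can be destroyed. We know of no earlier uniqueness theorem for it. This raises two questions: (i) Do shrinking and deflection determine $D(\mathbf r)$ and $D'(\mathbf r)$, even when friction is strong? (ii) Can a transverse force be told apart from every distribution of longitudinal friction?

In this work we answer both affirmatively for the point-vortex model of [4]. Several of our tools have precedents. We compare two media through the identity of Stefanov and Uhlmann [6], as in [5]. Continuing the direction of a ray into the complex plane is familiar from linear tomography [7]. Its combination with a Beltrami equation and a shifted Riemann–Hilbert problem appears in the inverse scattering theory of the Pavlov equation, where the inversion in [8] assumes small data. Our Fourier argument follows Guillemin and Kazhdan [9], and holomorphic first integrals were used for rigidity by Pestov and Uhlmann [10]. The step that removes all smallness assumptions here is a winding-number argument, in the spirit of the holomorphic discs of LeBrun and Mason [11].

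Sec. 2 defines the model and the measurement. Sec. 3 sets up the analytical tools. Sec. 4 proves the results, first for weak and then for strong friction. Sec. 5 discusses their meaning and limits. Two technical proofs are given in the appendices.

## 2. Vortex dipole as a quantitative probe

We identify the plane with $\mathbb C$. Let the vortex be at $z_1$ and the antivortex at $z_2$, and put $w=z_2-z_1$. Each feels the superflow $V=(\kappa/2\pi)\,iw/|w|^2$. We measure $D$ and $D'$ in units of $\kappa\rho_s$, with $D>0$ a drag. The force balance for a massless vortex is $i(\dot z_1-V)=(D+iD')(\dot z_1-v_n)$, so

$$\dot z_1=\mu V+(1-\mu)v_n,\qquad \mu=\frac1{1-D'+iD}=1-\alpha'-i\alpha. \tag{1}$$

The antivortex obeys the same equation with $\bar\mu$. Knowing the complex mobility $\mu(z)$ is equivalent to knowing $D$ and $D'$.

A *medium* is a smooth, nowhere vanishing function $\mu$ that equals 1 outside the disc $B=\{|z|\le L\}$. Unless stated otherwise, $v_n=0$, as in [4]. With $\mathrm ds=|V|\,\mathrm dt$,

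$$\frac{\mathrm dz_1}{\mathrm ds}=\mu(z_1)\hat e,\qquad \frac{\mathrm dz_2}{\mathrm ds}=\bar\mu(z_2)\hat e,\qquad \hat e=\frac{iw}{|w|}=e^{i\theta}. \tag{2}$$

A *shot* launches a dipole of size $d$ from far away with heading $\lambda=e^{i\varphi}$. The vortex arrives along the line $\lambda(s+ip)$ and the antivortex along $\lambda(s+i(p-d))$. We record only the final size $d_{\rm f}$ and the deflection $\Theta$, which we combine into

$$A(\lambda,p)=w_{\rm out}-w_{\rm in}=-i\lambda\,(d_{\rm f}e^{i\Theta}-d).$$

No timing or imaging inside the sample is needed. Data are compared in the norm

$$\|A\|_*^2=\oint \mathrm d\varphi\int \mathrm d\sigma\,(1+\sigma^2)^{1/2}\,|\hat A(\lambda,\sigma)|^2,$$

where $\hat A$ is the Fourier transform in $p$. An unmarked norm is that of $L^2$.

Subtracting the two equations (2) gives, exactly,

$$\frac{\mathrm d|w|}{\mathrm ds}=-\alpha(z_1)-\alpha(z_2),\qquad |w|\frac{\mathrm d\theta}{\mathrm ds}=\alpha'(z_1)-\alpha'(z_2). \tag{3}$$

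Two consequences are immediate. First, if $D'=0$ and $0\le D\le D_{\max}$, then $0\le\alpha'=D\alpha\le D_{\max}\alpha$. Every surviving dipole then obeys

$$|\Theta|\le D_{\max}\ln(d/d_{\rm f}). \tag{4}$$

The constant is sharp: the two rates have exactly this ratio while one vortex is in a region with $D=D_{\max}$ and the other is free.

Second, let $Rg(\lambda,p)=\int g(\lambda(s+ip))\,\mathrm ds$ be the Radon transform. To first order in the friction, (3) gives $d\,\Theta(p)=R\alpha'(p)-R\alpha'(p-d)$ and $d-d_{\rm f}(p)=R\alpha(p)+R\alpha(p-d)$. These relations telescope to the finite sums

$$R\alpha'(p)=d\sum_{j\ge0}\Theta(p-jd),\qquad R\alpha(p)=\sum_{j\ge0}(-1)^j\,[d-d_{\rm f}(p-jd)]. \tag{5}$$

Filtered backprojection thus yields both coefficients to first order. The rest of the paper treats the full nonlinear problem, in which the paths depend on the unknown medium.

## 3. Analytical framework

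Consider first shots with $|p|\le L$ for which only the vortex meets $B$. Whenever we restrict to these shots, we extend $A$ by zero to $|p|>L$. Writing $z=z_1$ and $w=-i\lambda d+\omega$, we have

$$\frac{\mathrm dz}{\mathrm ds}=\mu\hat e,\qquad \frac{\mathrm d\omega}{\mathrm ds}=(1-\mu)\hat e,\qquad \hat e=\frac{\lambda+i\omega/d}{|\lambda+i\omega/d|}. \tag{6}$$

This system is smooth in $1/d$, including at $1/d=0$. In that limit $z+\omega=\lambda(s+ip)$, and the vortex follows the real vector field

$$X=\lambda\mu\,\partial+\bar\lambda\bar\mu\,\bar\partial .$$

We denote the limiting data by $A_\infty$, and the rotated field by $H=\partial_\varphi X=i(\lambda\mu\,\partial-\bar\lambda\bar\mu\,\bar\partial)$.

The field $X$ has no zeros, so by the Poincaré–Bendixson theorem it has no bounded half-orbit. An orbit that leaves $B$ is straight from then on and cannot return. Every point $z$ is therefore reached by exactly one shot $p(z,\lambda)$, at exactly one value $s=\tau(z,\lambda)$. The functions $(\tau,p)$ are smooth global coordinates, with

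$$X\tau=1,\qquad Xp=0,\qquad Hp>0.$$

Upstream of $B$, $z=\lambda(\tau+ip)$. Downstream, $z=\lambda(\tau+ip)-A_\infty(\lambda,p)$. The exit impact parameter $P_\lambda(p)=p-\operatorname{Im}(\bar\lambda A_\infty)$ is an increasing diffeomorphism, equal to $p$ for $|p|\ge L$. It follows that **$A_\infty$ determines $\tau$ and $p$ everywhere outside $B$.**

We expand functions of $(z,\lambda)$ in angular modes, $f=\sum_n f_n(z)\lambda^n$.

**Lemma 1.** *Let $f$ and $\nabla_zf$ be continuous, with $f=0$ outside $B$. If $(Xf)_n=0$ for all $n<j$, then $f_n=0$ for all $n\le j$.*

*Proof.* For $n<j$ we have $\mu\,\partial f_{n-1}+\bar\mu\,\bar\partial f_{n+1}=0$. Since $|\mu|=|\bar\mu|$, and $\|\partial u\|=\|\bar\partial u\|$ for compactly supported $u$, this gives $\|\partial f_{n-1}\|=\|\partial f_{n+1}\|$. The sequence $\|\partial f_n\|$, $n\le j$, is thus periodic. It is also square summable, so it vanishes. Compact support then gives $f_n=0$. ∎

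In particular, if such an $f$ is real and $Xf$ is independent of $\lambda$, then $f=0$. Indeed, Lemma 1 removes the modes $n\le0$, and reality removes the others.

**Lemma 2.** *Let $v$ and $Q$ be continuous on the unit circle, with $v$ real and $Q$ nowhere zero and of winding number one. If $Qv$ has only modes $n\ge2$, then $v=0$.*

*Proof.* Write $Q=\lambda|Q|e^{i\vartheta}$ with $\vartheta$ continuous. Choose a polynomial $h(\lambda)$ with $|\operatorname{Im}h-\vartheta|\le\pi/8$ on the circle. The function $G=Qv\,e^{-h}/\lambda$ has only modes $n\ge1$, so $G^2$ has zero mean. But $\operatorname{Re}G^2\ge|G|^2\cos(\pi/4)$. Hence $G=0$. ∎

The next lemma supplies the function $Q$. It is proved in Appendix A.

**Lemma 3.** *For every medium there is a complex function $F_\lambda(p)$, determined by $P_\lambda$, with the following properties.*

*(a) $F$ and its $p$-derivatives $F'$, $F''$ are jointly continuous. Each $F_\lambda$ is injective, $F'_\lambda\neq0$, and $F_\lambda(p)=2i\lambda p+O(1/|p|)$ uniformly in $\lambda$.*

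*(b) The first integral $\Phi(z,\lambda)=F_\lambda(p(z,\lambda))$ equals $z$ plus modes $n\ge2$.*

By (a), the divided difference

$$Q_\lambda(p,p')=\frac{F_\lambda(p)-F_\lambda(p')}{p-p'},\qquad Q_\lambda(p,p)=F'_\lambda(p),$$

is continuous and never zero. For any continuous real $p(\lambda)$ and $p'(\lambda)$, it has winding number one. To see this, deform the pair to constants $(p_0,-p_0)$ with $p_0$ large, where $Q\to2i\lambda$.

Finally, we need to compare two media $\mu$ and $\tilde\mu$ at finite $d$. Write their equations as $\dot x=Y(x)$ and $\dot x=\tilde Y(x)$, on an interval $[-T,T]$ that covers both passages. Let $\tilde\Omega(s,x)$ be the value of $w$ at $T$ on the $\tilde Y$-orbit that is at $x$ at time $s$. Differentiating $\tilde\Omega(s,x(s))$ along the $Y$-orbit gives the exact identity [6]

$$A-\tilde A=\int_{-T}^{T}\nabla_x\tilde\Omega(s,x(s))\cdot(Y-\tilde Y)(x(s))\,\mathrm ds. \tag{7}$$

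Here $Y-\tilde Y$ is real-linear in $g=\mu-\tilde\mu$. If $(s,p)$ are coordinates for the paths of a vortex near $B$, its contribution to (7) has the form

$$Ig(\lambda,p)=\int\delta\big(p-q(z,\lambda)\big)\,M(z,\lambda)\,g(z)\,\mathrm d^2z. \tag{8}$$

In this formula $q$ labels the shot passing through $z$, and $M$ is a real matrix. Appendix B proves the following form of the standard theory of such transforms [12, 13].

**Lemma 4.** *Let $q_0$ be the function $p(z,\lambda)$ of some medium, plus a constant. If $(q,M)\to(q_0,M_0)$ in $C^\infty$ near $B\times S^1$, then*

$$\|Ig\|_*^2=\|I_0g\|_*^2+o(1)\|g\|^2$$

*uniformly for $g\in L^2(B)$. If $M_0$ is invertible and $I_0$ annihilates no nonzero smooth function supported in $B$, then $\|I_0g\|_*\ge c\|g\|$ with $c>0$.*

## 4. Reconstruction of friction in an inhomogeneous system

We begin with weak friction. Here the dipole may be much smaller than the sample, so that both vortices cross it together.

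**Theorem 1.** *For every $d>0$ there are an integer $m$ and constants $\eta,C>0$ such that any two media within $\eta$ of $1$ in $C^m$ satisfy*

$$\|\mu-\tilde\mu\|\le C\,\|A-\tilde A\|_* . \tag{9}$$

*If $d>2L$, an unknown steady normal flow may also be present, provided $J=(1-\mu)v_n$ is smooth and within $\eta$ of $0$ in $C^m$. The shots with $|p|\le L$ then give (9) with $\|J-\tilde J\|$ added on the left.*

*Proof.* Every $C^\infty$ neighbourhood contains a $C^m$ ball, so it suffices to prove (9) as both media tend to 1 in $C^\infty$. The paths then converge smoothly to straight lines, and no dipole annihilates. Eq. (7) reads $A-\tilde A=I^{(1)}g+I^{(2)}g$, with one term (8) for each vortex. In the limit $\tilde\Omega=z_2-z_1$, and

$$I_0^{(1)}g=-\lambda\,Rg(\lambda,p),\qquad I_0^{(2)}g=\lambda\,\overline{Rg}(\lambda,p-d).$$

These two terms have equal norms and could partly cancel. We separate them with the weight $e^{p/L}$, which can be absorbed into $M$. Lemma 4, applied to each term, and the triangle inequality give

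$$\|e^{p/L}(A-\tilde A)\|_*\ge(e^{d/L}-1)\,\|e^{p/L}Rg\|_*-o(1)\|g\|.$$

All these functions are supported in a fixed interval of $p$, so the weight changes the norm only by bounded factors. The Fourier slice theorem gives $\|Rg\|_*\ge c\|g\|$, and (9) follows.

For $d>2L$ and $|p|\le L$, the antivortex misses $B$ when $\eta$ is small. The normal flow adds $2\pi|w|J/\kappa$ to $\mathrm dz_1/\mathrm ds$. The limiting operator is now

$$-\lambda Rg-(2\pi d/\kappa)\,R(J-\tilde J).$$

Its first term is odd and its second term even under $(\lambda,p)\to(-\lambda,-p)$, so the two are orthogonal in $\|\cdot\|_*$. The Fourier slice theorem and Lemma 4 finish the proof. ∎

For strong friction the paths can be far from straight, and perturbation around the clean superfluid is of no use. We first solve the wide-dipole limit.

**Proposition 1.** *Any two media with the same $A_\infty$ are equal.*

*Proof.* Take $F$ and $\Phi$ from the medium $\mu$, and set

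$$f=F_\lambda(p)-F_\lambda(\tilde p)=Q_\lambda(p,\tilde p)\,(p-\tilde p).$$

Equal data imply $f=0$ outside $B$. Put $k=\mu/\bar\mu$. The equation $X\Phi=0$ says $\bar\lambda\,\bar\partial\Phi=-\lambda k\,\partial\Phi$. Since $\tilde X\tilde p=0$,

$$\tilde Xf=\tilde X\Phi=\lambda\,\big(\tilde\mu-k\,\overline{\tilde\mu}\big)\,\partial\Phi .$$

By Lemma 3(b), the right side has only modes $n\ge1$. Lemma 1 shows that $f$ has only modes $n\ge2$. Lemma 2, applied at each $z$, then gives $p=\tilde p$.

The two media therefore have the same orbits, and $\mu/\tilde\mu$ is real. The real function $\tau-\tilde\tau$ vanishes outside $B$ and satisfies $X(\tau-\tilde\tau)=1-\mu/\tilde\mu$, which does not depend on $\lambda$. By the remark after Lemma 1 it is zero. Hence $\mu=\tilde\mu$. ∎

The same ideas give a reconstruction from $A_\infty$ in three steps.

1. Compute $F_\lambda$ from $P_\lambda$ by the conformal welding problem of Appendix A.
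2. For each $z$, find the real continuous function $p(\lambda)$ for which $F_\lambda(p(\lambda))-z$ has only modes $n\ge2$. It exists by Lemma 3 and is unique by Lemma 2, so it equals $p(z,\lambda)$. The phase $e^{i\chi}=\mu/|\mu|$ is the direction of $-i\bar\lambda(p_x+ip_y)$.
3. Obtain the modulus from formula (10) below.

To derive that formula, take the modes of $X\tau=1$:

$$|\mu|^{-1}=2\operatorname{Re}(e^{i\chi}\partial\tau_{-1}),\qquad \bar\partial\tau_{n+1}+k\,\partial\tau_{n-1}=0\quad(n\ne0).$$

Let $\beta$ be a smooth cutoff that is 0 near $B$ and 1 far away. For $n\neq0$, the functions $r_n=\bar\partial(\beta\tau_{n+1})+\partial(\beta\tau_{n-1})$ are compactly supported and known from the data. Let $\mathcal S=\partial\bar\partial^{-1}$ be the Beurling transform, which is unitary on $L^2$. Then $u_n=(1-\beta)\tau_n$ satisfies $\bar\partial u_{n+1}=-r_n-k\mathcal S\,\bar\partial u_{n-1}$. We iterate from $n=-2$. The remainder tends to zero in $L^2$, because $k\mathcal S$ is unitary and $\|\bar\partial u_n\|\to0$. In $B$ we obtain

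$$\frac1{|\mu|}=-2\operatorname{Re}\Big[e^{i\chi}\,\mathcal S\sum_{j\ge0}(-k\mathcal S)^j\,r_{-2-2j}\Big]. \tag{10}$$

We now return to dipoles of finite size. Every medium can be written as $\mu=e^{\ell}$ with $\ell$ supported in $B$. Fix arbitrary finite constants $K_0,K_1,\dots$, and let $\mathcal K$ be the class of media with $\|\ell\|_{C^j}\le K_j$ for all $j$. The constants need not be small. By the Arzelà–Ascoli theorem, $\mathcal K$ is compact in $C^\infty$.

**Theorem 2.** *There are $d_0$ and $C$, depending only on $\mathcal K$, with the following property. For any single size $d\ge d_0$, the shots with $|p|\le L$ survive, and (9) holds for all $\mu,\tilde\mu\in\mathcal K$. In particular, $d_{\rm f}$ and $\Theta$ determine $D$ and $D'$ uniquely within $\mathcal K$.*

*Proof.* At $1/d=0$, every orbit of (6) is eventually outside $B$ and moving away from it. This condition is open and persists in time. By compactness, it holds at one common $s=T$ for all $\mu\in\mathcal K$, all shots and all large $d$, with $\omega$ uniformly bounded. For large $d$ the dipole therefore survives, and the antivortex never meets $B$.

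Suppose the estimate fails. Then there are $d_n\to\infty$ and $\mu_n\ne\tilde\mu_n$ in $\mathcal K$ with

$$\|A_n-\tilde A_n\|_*\le n^{-1}\|\mu_n-\tilde\mu_n\|. \tag{11}$$

Pass to a subsequence along which both media converge. Their limits have the same $A_\infty$, so by Proposition 1 they are one medium $\mu$.

By (7), $A_n-\tilde A_n=I_n(\mu_n-\tilde\mu_n)$. Smooth dependence of (6) on its parameters shows that $I_n$ has the form (8), with $(q_n,M_n)$ converging in $C^\infty$ and $q_n\to p$. To identify the limit, let $Z_s$ be the flow of $X$. At $1/d=0$, up to a constant,

$$\tilde\Omega=\omega+z+\lambda(T-s)-Z_{T-s}(z),\qquad Y-\tilde Y=(\lambda g,-\lambda g).$$

Hence

$$I_0g=-\int Z'_{T-s}(z(s))\,[\lambda g(z(s))]\,\mathrm ds ,$$

where $Z'$ is the Jacobian matrix. This weight is invertible.

Let $g$ be smooth and supported in $B$, with $I_0g=0$. Write $g=\mu(a+ib)$ with $a,b$ real, so that the vector $\lambda g$ is $aX+bH$. The flow preserves $\mathrm dp$ and $\mathrm d\tau$. Applying these two forms to $I_0g=0$ gives, on every orbit,

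$$\int b\,Hp\,\mathrm ds=0,\qquad \int(a+b\,H\tau)\,\mathrm ds=0. \tag{12}$$

Let $v(z,\lambda)$ be the integral of $b\,Hp$ along the orbit up to $z$. It is real and smooth, and it vanishes outside $B$ by (12). The function $f=F'_\lambda(p)\,v$ satisfies

$$Xf=b\,H\Phi=2i\lambda\mu b\,\partial\Phi,$$

which has only modes $n\ge1$. Lemmas 1 and 2 give $v=0$, and so $b=0$.

Next, the integral of $a$ along the orbit up to $z$ is real, vanishes outside $B$, and has $X$-derivative $a(z)$. The remark after Lemma 1 gives $a=0$. Thus $g=0$.

Lemma 4 now gives $\|I_ng\|_*\ge\frac c2\|g\|$ for all $g\in L^2(B)$ and all large $n$. This contradicts (11). ∎

Question (ii) is answered as a special case.

**Corollary.** *In the setting of either theorem, let $\tilde\mu$ be any medium with purely longitudinal friction. Then $\|A-\tilde A\|_*\ge c\,\|D'\|$, where $D'$ is the transverse coefficient of $\mu$ and $c>0$ is independent of both media.*

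Indeed, $D'=\operatorname{Re}(1/\tilde\mu-1/\mu)$, and the mobilities are bounded away from zero.

It is natural to ask whether one could drop both the weakness assumed in Theorem 1 and the width assumed in Theorem 2. This is impossible.

**Proposition 2.** *For every $d<L$ there are distinct media with $D\ge0$ in which all shots of size at most $d$ have identical trajectories.*

*Proof.* Choose $0<r_1<r_2<L$ with $r_2-r_1>d$. Take $D'=0$ and $D\ge0$, with $D=D_0$ on the ring $r_1\le|z|\le r_2$. By (3), $|w|$ never grows. While either vortex is in the ring, $|w|$ falls by at least

$$\alpha/|\mu|=D_0/\sqrt{1+D_0^2}$$

per unit length of that vortex's path. For large $D_0$, crossing the ring would cost more than $d$. No vortex reaches $|z|<r_1$, so the medium there can be changed without affecting any shot. ∎

## 5. Summary and Conclusion

We have shown that, in the model introduced in [4] to interpret dipole trajectories, shrinking and deflection determine the full spatial distribution of both friction coefficients. One dipole size is enough, and errors in the data produce at most proportional errors in the coefficients. Eq. (5) gives a first-order inversion for any size. The procedure ending in Eq. (10) is exact at any friction strength in the wide-dipole limit.

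The ambiguity between the two forces is resolved for static media in the ranges of Theorems 1 and 2. For weak friction and $d>2L$, it is resolved even in the presence of an unknown steady normal flow. Eq. (4) provides a simpler test that needs only one shot and a bound on the drag. For the ratio $d_{\rm f}/d\approx0.7$ reported in [4], static longitudinal friction can deflect a dipole by at most about $0.36\,D_{\max}$ radians.

These are statements about the point-vortex model. It omits vortex mass, forces from gradients of $\rho_s$, and the deformation of ferrons by the probe seen in [4]. Gradient forces matter more for wide dipoles, which are slow. The medium must also be the same from shot to shot, and we have not computed the constants $\eta$, $d_0$ and $C$. Converting the recovered $D$ and $D'$ into $\rho_n$ still requires a microscopic relation between them. Applying the inversion to simulations in which the local polarization is known would be one way to obtain that relation.

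## Appendix A. Construction of the holomorphic first integral

We use three standard facts about the Beltrami equation $\bar\partial\Psi=\nu\,\partial\Psi$ with $\|\nu\|_\infty<1$ [14].

- **(F1)** For compactly supported $\nu$, there is a unique $W^{1,2}_{\rm loc}$ solution of the form $z+O(1/z)$. It is a quasiconformal homeomorphism.
- **(F2)** A locally bounded sequence of uniformly quasiconformal maps of the plane has a locally uniformly convergent subsequence. A nonconstant limit is quasiconformal, and it solves the limiting equation if the coefficients converge almost everywhere. Two such maps with the same coefficient differ by a complex affine map.
- **(F3)** If $\nu\in C^{1,\gamma}$ with $0<\gamma<1$, homeomorphic solutions are $C^{2,\gamma}$ and have nonzero Jacobian. Their interior $C^{2,\gamma}$ norms are controlled by their supremum and the bounds on $\nu$.

*Inside the unit disc.* For $|\zeta|<1$, put $y=z-\zeta^2\bar z$ and consider

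$$\bar\partial\Phi+\zeta^2k\,\partial\Phi=0,\qquad \Phi=y+\mathcal Ch, \tag{A1}$$

where $\mathcal C=\bar\partial^{-1}$ is the Cauchy transform. The equation becomes $h+\zeta^2k\mathcal Sh=\zeta^2(1-k)$.

The norm of $\mathcal S$ on $L^a$ tends to 1 as $a\to2$. On each smaller disc in $\zeta$, the Neumann series therefore converges in $L^a\cap L^b$ for some $a<2<b$. Thus $\mathcal Ch$ is continuous, vanishes at infinity, is holomorphic in $\zeta$, and is $O(\zeta^2)$. In particular $\Phi=z+O(\zeta^2)$.

As a function of $y$, $\Phi$ solves a Beltrami equation whose coefficient is supported in $|y|\le2L$. By (F1) it is a homeomorphism, conformal for $|y|>2L$. The area theorem gives $|\Phi-y|\le C/|y|$ for $|y|\ge4L$. The image of $|y|\le4L$ is then enclosed in a fixed disc. Hence, uniformly in $\zeta$,

$$|\Phi-y|\le C/(1+|y|). \tag{A2}$$

*Approach to the circle.* Put $\zeta=r\lambda$ and $t=(1-r^2)/(1+r^2)$. Eq. (A1) is equivalent to $(X+itH)\Phi=0$. Introduce $\xi=x+ip$ with $x=t\tau$, and write $\Phi=\Psi(\xi)$. Then

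$$\partial_x\Psi+ic\,\partial_p\Psi=0,\qquad c=\frac{Hp}{1+it\,H\tau}.$$

The functions $H\tau$, $Hp$ and $1/Hp$ are bounded, since they are constant along the straight parts of the orbits and constant for $|p|\ge L$. So $c$ stays in a compact subset of the right half-plane. The Beltrami coefficient is $(c-1)/(c+1)$, and the maps $\Psi$ are therefore uniformly quasiconformal.

Moreover, $y=\lambda(1+r^2)(\xi+O(1))$, and the $O(1)$ term vanishes for $\tau\le-L$. By (A2), the maps $\Psi$ are locally uniformly bounded.

Let $\zeta$ tend to a point $\lambda$ of the circle. For fixed $x<0$ we have $\tau\to-\infty$ and $c\to1$. For fixed $x>0$ we have $\tau\to+\infty$ and $c\to1/P'_\lambda(p)$. By (F2) and (A2), every subsequential limit is a quasiconformal homeomorphism $\Psi_\lambda$ with these properties:

- it is holomorphic in $x+ip$ for $x<0$;
- it is holomorphic in $x+iP_\lambda(p)$ for $x>0$;
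- it satisfies $|\Psi_\lambda-2\lambda\xi|\le C/(1+|\xi|)$ for $x\le0$.

This is the conformal welding problem for $P_\lambda$. Its solution is unique, because the last condition fixes the affine freedom in (F2). The whole family therefore converges locally uniformly. The same compactness argument shows that $\Psi_\lambda$ is continuous in $\lambda$.

Define $F_\lambda(p)=\Psi_\lambda(ip)$. This function is injective and has the stated asymptotics. At fixed $z$ we have $t\tau\to0$, so $\Phi(z,\zeta)\to F_\lambda(p(z,\lambda))$. Thus $\Phi(z,\cdot)$ is holomorphic in the disc, continuous up to the circle, and equal to $z+O(\zeta^2)$. This proves (b).

*Regularity.* For $x\ge0$, write $\Psi_\lambda=\Psi^+(x+iP(p))$ with $\Psi^+$ holomorphic in the right half-plane, and set

$$E=iP(p)+xP'(p)-\tfrac i2x^2P''(p).$$

For small $x\ge0$ this is a diffeomorphism onto a one-sided neighbourhood of the imaginary axis, and $\bar\partial_\xi E=x^2P'''/4$.

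Consider the map that equals $\Psi_\lambda$ for $x\le0$ and $\Psi^+(E)$ for small $x\ge0$. It is $\Psi_\lambda$ composed with a bi-Lipschitz map, so it is quasiconformal. Its Beltrami coefficient is 0 on the left and $\bar\partial_\xi E/\partial_\xi E$ on the right, and is thus $C^{1,1}$ uniformly in $\lambda$.

By (F3), $F'_\lambda\ne0$, and $F_\lambda$ is locally bounded in $C^{2,\gamma}$ uniformly in $\lambda$. Together with the continuity of $F$, this gives joint continuity of $F'$ and $F''$. This proves (a). ∎

## Appendix B. Stability of the weighted transform

Insert a cutoff equal to 1 near $B$ into $M$. Then $\|Ig\|_*^2=\langle Ng,g\rangle$, where, up to a positive constant, $N$ has the kernel

$$\oint\mathrm d\varphi\int\mathrm d\sigma\,(1+\sigma^2)^{1/2}\,e^{i\sigma\Delta}\,M(z,\lambda)^{\!\top}M(z',\lambda),\qquad \Delta=q(z,\lambda)-q(z',\lambda).$$

The region $|\sigma|\le1$ contributes a smooth kernel and can be cut off.

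*Away from the diagonal.* Differentiating $Xp=0$ in $\varphi$ gives $X(\partial_\varphi p)=-Hp<0$. So $\partial_\varphi p$ is strictly monotone on every orbit. For $q=q_0$ and $z\ne z'$, the quantities $\Delta$ and $\partial_\varphi\Delta$ therefore never vanish together. Outside any fixed neighbourhood of the diagonal, this remains true uniformly for $q$ near $q_0$. Integration by parts in $(\sigma,\varphi)$ shows that the kernel is smooth there and depends continuously on $(q,M)$.

*Near the diagonal.* Write $\Delta=(z-z')\cdot b(z,z',\lambda)$, where $b$ is the average of $\nabla q$ over the segment from $z'$ to $z$. The vector $\nabla q_0$ is a positive multiple of $i\lambda\mu(z)$, so it turns once at unit rate as $\varphi$ varies. For $z'$ near $z$ and $q$ near $q_0$, the map $(\sigma,\varphi)\mapsto\sigma b$ is then a diffeomorphism onto $\mathbb R^2\setminus\{0\}$ for each sign of $\sigma$. Its Jacobian is $|\sigma||\det(b,\partial_\varphi b)|$.

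In these variables, $N$ is a pseudodifferential operator of order zero whose amplitude depends continuously on $(q,M)$ in every symbol seminorm. Its $L^2$ norm is controlled by finitely many of these seminorms. Hence $N\to N_0$ in operator norm, which is the first claim.

The principal symbol of $N_0$ is a sum of two positive multiples of $M_0^\top M_0$, evaluated at the two relevant directions. If $M_0$ is invertible, $N_0$ is elliptic near $B$. Any $g\in L^2(B)$ with $I_0g=0$ is then smooth, and so zero by hypothesis. Gårding's inequality gives

$$\|g\|^2\le C\|I_0g\|_*^2+C\|g\|_{H^{-1}}^2 .$$

If $\|g_n\|=1$ and $\|I_0g_n\|_*\to0$, every weak limit of $g_n$ lies in the kernel and vanishes. Since $L^2(B)$ embeds compactly in $H^{-1}$, this forces $\|g_n\|_{H^{-1}}\to0$, which contradicts the inequality. The second claim follows. ∎
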